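\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\rm E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Err}{\mathcal{E}}
\begin{document}

\title{\Large\bf On the Exact High--SNR Error Probability of Network--Coded Cooperative Wireless Networks with Arbitrary Topology and Partial Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies cooperative networks whose nodes demodulate what they receive and forward network--coded symbols without checking their reliability. The model allows: i) any topology, any linear or non--linear network code, and any finite signal sets; and ii) perfect, noisy, or no knowledge of each fading gain at the destination. We prove that, as the signal--to--noise ratio $\rho$ grows, the minimum error probability is asymptotically equal to $C(\ln\rho)^{\kappa}\rho^{-G_d}$, and we determine $G_d$, $\kappa$, and $C$. Three consequences follow: i) the best pair $(G_d,\kappa)$ over all network codes is given by a min--cut formula; ii) in two--hop networks whose source--to--relay gains are known with mean--square error of order $\rho^{-\beta}$, a codeword with $d_S$ non--zero source symbols and $d_R$ non--zero relay symbols has diversity $d_S+\beta d_R+(1-\beta)\lceil d_R/2\rceil$; and iii) for binary codes with perfect channel knowledge the exact coding gain is given by a Fourier integral, which shows that an earlier closed form underestimates the error probability by a factor exponential in the diversity order.
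\end{abstract}

\section{Introduction}
Cooperation protects a wireless transmission against fading, and Network Coding (NC) lets one relay transmission serve several sources. When the two are combined, a wrong decision at a relay corrupts every symbol computed from it. There are two families of remedies. In adaptive schemes, a relay withholds or attenuates unreliable data. In non--adaptive schemes, such as Demodulate--and--Forward (DemF), the relay always transmits and the destination compensates by using Channel State Information (CSI). This paper concerns the second family.

Our starting point is the work of Di Renzo, Iezzi, and Graziosi \cite{DIG}. They consider two--hop networks with binary linear NC, Binary Phase Shift Keying (BPSK), Rayleigh fading, and hard decisions. With perfect CSI, they find that the diversity order of each source is its entry in the Separation Vector (SV) of the code, and they derive a coding gain from a union bound and moment matching. Without source--to--relay CSI, they show that a minimum--distance decoder has diversity $\lceil{\rm SV}/2\rceil$.

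The closest other contributions are the following: i) Chen and Laneman \cite{CL} study detection from average relay error probabilities without NC, and show that non--coherent DemF loses about half of the diversity; ii) Wang \emph{et al.} \cite{CMRC} obtain full diversity with Cooperative Maximal Ratio Combining (C--MRC); iii) C--MRC is extended to NC with one relay in \cite{Nasri}, to binary codes with many relays in \cite{DIG2}, which leaves relay--to--relay links open, and to non--binary codes in \cite{DR}, where Maximum Distance Separable (MDS) codes are shown to give full diversity; iv) Akta\c{s} \emph{et al.} \cite{Aktas} use Maximum A Posteriori (MAP) detection with instantaneous reliabilities when nodes are both sources and relays; v) Annavajjala \cite{Anna} treats channel estimation errors without NC; vi) Onat \emph{et al.} \cite{Onat} find a $\rho^{-2}\ln\rho$ law for one threshold relay; and vii) for analog relaying, the maximum diversity of a general network is known to equal its min--cut \cite{SBK}, \cite{GBK}. To our knowledge, neither the exact asymptotics of the optimal receiver nor its diversity order under partial CSI has been determined for general DemF networks.

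The contributions of this paper are as follows: i) Proposition \ref{main} gives an asymptotic equality for the minimum error probability of every DemF network, with the CSI quality chosen link by link; ii) Proposition \ref{cut} optimizes both of its exponents over all network codes; iii) Proposition \ref{twohop} gives the diversity of two--hop codes over any finite field for the whole range from no source--to--relay CSI to perfect CSI, and shows that the loss of one half in \cite{DIG} can be partly or wholly avoided; and iv) Proposition \ref{gain} replaces the coding gain of \cite{DIG} by the exact one. The proofs use two known ideas. One is the rescaling of deep fades of Wang and Giannakis \cite{WG}, to which we add a second scale, $\ln\rho$. The other is to divide the errors on a cut between two messages, as in Byzantine communication \cite{Dolev} and network error correction \cite{YC}.

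Section \ref{S2} describes the model and Section \ref{S3} the optimal receiver. Section \ref{S4} proves the main result. Section \ref{S5} derives its consequences, Section \ref{S6} gives examples, and Section \ref{S7} concludes.

\section{System Model}\label{S2}
There are $N_S$ sources $S_t$, some relays, and a destination $D$ that does not transmit. A source may also relay. The message vector $W=(W_1,\dots,W_{N_S})$ takes finitely many values $w$, each with probability $P_W(w)>0$. The destination wants a non--constant function $\theta(W)$, such as one bit, one symbol $W_t$, or all of $W$. We write $\rho$ for the Signal--to--Noise Ratio (SNR) and put $T=\ln\rho$. The notation $\sim$ means that the ratio tends to one, and $C_0,c_0$ denote positive constants that may change from line to line.

\subsection{Broadcasting and Relaying}
Finitely many non--interfering links $e=1,2,\dots$ are used in this order. A broadcast is a group of links with the same input. The input $u_e$ belongs to a finite alphabet. It is an arbitrary fixed function of the transmitter's own message, if it has one, and of its decisions on earlier links. After phase compensation, the receiver of link $e$ observes
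\begin{equation}
z_e=\sqrt{\gamma_e}\,s_e(u_e)+n_e,\qquad \gamma_e=\rho|h_e|^2 .
\end{equation}
Here $s_e$ is an injective map into a complex Euclidean space, so it may include a channel code, and $n_e\sim\mathcal{CN}(0,{\bf I})$ has density $\varphi$. The alphabets, functions, and signal sets form the \emph{network code}, which does not depend on $\rho$.

On a \emph{hard} link, the receiver keeps only the symbol $v_e$ that minimizes $\|z_e-\sqrt{\gamma_e}s_e(v_e)\|$. On a \emph{soft} link it keeps $z_e$. Only links into $D$ may be soft.

The messages, the gains $h_e$, and the noises $n_e$ are independent. The density $f_e$ of $|h_e|^2$ satisfies $f_e(x)\le C_0x^{m_e-1}$ for all $x>0$ and $f_e(x)\sim\lambda_ex^{m_e-1}$ as $x\to0$, with $m_e,\lambda_e>0$. This includes Rice and Nakagami fading. For Rayleigh fading with variance $\sigma_e^2$, we have $m_e=1$ and $\lambda_e=\sigma_e^{-2}$.

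\subsection{CSI at the Destination}
The destination knows the network code and all statistics. Each link is of one of three types, according to what the network decoder knows about it.
\begin{itemize}
\item Type P (perfect): $h_e$ is known. Soft links are of this type. We put $X_e=\gamma_e$.
\item Type E (estimated): the link is Rayleigh and $h_e=\hat h_e+\tilde h_e$, with independent zero--mean circular Gaussian terms. Only $\hat h_e$ is known, and $\tilde h_e$ has variance $\nu_e\sigma_e^2\rho^{-\beta_e}$, where $\nu_e>0$ and $0<\beta_e\le1$. The pairs $(\hat h_e,\tilde h_e)$ are independent across links. We put $X_e=|\hat h_e|^2\rho^{\beta_e}/(\nu_e\sigma_e^2)$.
\item Type N (none): nothing is known about $h_e$ beyond its law.
\end{itemize}
Let $\K$ be the set of links of type P or E. The CSI matters only through $X=(X_e)_{e\in\K}$.

\section{Receiver Design}\label{S3}
A \emph{configuration} $\omega$ consists of a message vector $w$ and a decision $v_e$ on every hard link. It determines all inputs $u_e$, the value $\theta(\omega)$, the list $y(\omega)$ of hard decisions at $D$, and the error set $\Err(\omega)=\{e\text{ hard}:v_e\ne u_e\}$. Given $X=x$, each hard link is a discrete channel $P_e(v|u,x_e)$. The joint density of $\omega$ and the soft samples $z$ is
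\begin{equation}\label{pw}
p_\omega(x,z)=P_W(w)\prod_{e\ \rm hard}P_e(v_e|u_e,x_e)\prod_{e\ \rm soft}\varphi\big(z_e-\sqrt{x_e}\,s_e(u_e)\big).
\end{equation}
The MAP receiver outputs the value $\vartheta$ of largest posterior probability. The minimum error probability is therefore $P_{\rm err}=\E R(X)$, where
\begin{equation}\label{risk}
R(x)=\sum_y\int\min_{\vartheta}\sum_{\omega:\,y(\omega)=y,\ \theta(\omega)\ne\vartheta}p_\omega(x,z)\,dz .
\end{equation}
We call $(\omega,\omega')$ \emph{confusable} if $y(\omega)=y(\omega')$ and $\theta(\omega)\ne\theta(\omega')$. Such pairs exist, because the decisions in a configuration are unrestricted. Taking $\vartheta$ in (\ref{risk}) from the most likely configuration gives
\begin{equation}\label{union}
R(x)\le\sum_{\rm confusable}R_{\omega\omega'}(x),\qquad R_{\omega\omega'}(x)=\int\min\{p_\omega,p_{\omega'}\}\,dz .
\end{equation}

\subsection{Cross--Over Probabilities}
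Let $\Psi_e(v|u,\gamma)$ be the probability of deciding $v$ when $u$ is sent and $\gamma_e=\gamma$. For $v\ne u$, let $\delta_e(u,v)>0$ be the squared distance from $s_e(u)$ to the Voronoi cell of $s_e(v)$, and put
\[
\varepsilon_e(u,v)=\lambda_e\int_0^\infty\Psi_e(v|u,\gamma)\gamma^{m_e-1}d\gamma .
\]
For BPSK in Rayleigh fading, $\delta_e=1$ and $\varepsilon_e=1/(4\sigma_e^2)$. Each link has the parameters in the following table, where $v\ne u$, $N\sim\mathcal{CN}(0,1)$, $\tau=\nu\sigma^2$, and the index $e$ is omitted.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|c|c|c|}\hline
Type & $a$ & $b$ & $\Lambda$ & $q(v|u,x)$ & $c(u,v)$\\\hline
P & $m$ & $0$ & $\lambda$ & $\Psi(v|u,x)$ & $\delta(u,v)$\\\hline
E, $\beta=1$ & $1$ & $0$ & $\nu$ & $\E\,\Psi(v|u,\tau|\sqrt x+N|^2)$ & $\tau\delta(u,v)/(1+\tau\delta(u,v))$\\\hline
E, $\beta<1$ & $\beta$ & $1-\beta$ & $\nu$ & $\varepsilon(u,v)e^{-x}/\nu$ & $1$\\\hline
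N & $0$ & $m$ & -- & $\varepsilon(u,v)$ & --\\\hline
\end{tabular}
\end{center}
Informally, the CSI reports a weak link with probability about $\rho^{-a}$, and the link then fails with probability about $\rho^{-b}$. The precise statement is proved in the Appendix.

\begin{lemma}\label{link}
Let $\rho$ be large and $v\ne u$. The equivalences below are uniform in $0<x\le LT$ for every fixed $L$, and the inequalities hold for all $x>0$.
\begin{enumerate}
\item[i)] For $e\in\K$, the density of $X_e$ is at most $C_0\rho^{-a_e}x^{m_e-1}$ and is $\sim\Lambda_e\rho^{-a_e}x^{m_e-1}$.
\item[ii)] $P_e(v|u,x)\le C_0\rho^{-b_e}e^{-c_0x}$ and $P_e(v|u,x)\sim\rho^{-b_e}q_e(v|u,x)$, with $q_e>0$. For type N, read $x=0$.
\item[iii)] For $e\in\K$, $-x^{-1}\ln q_e(v|u,x)\to c_e(u,v)$ as $x\to\infty$, and $\Lambda_e\int_0^\infty q_e(v|u,x)x^{m_e-1}dx=\varepsilon_e(u,v)$.
\end{enumerate}
\end{lemma}

We also put $q_e(u|u,x)=\lim_{\rho\to\infty}P_e(u|u,x)$. This is positive for $x>0$, and it equals one if $b_e>0$.

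\section{Performance Analysis}\label{S4}
For a set $F$ of links, $a(F)$, $b(F)$, and $m(F)$ denote sums over $F$, and $\Lambda(F)$ denotes the product. We write $b(\omega)=b(\Err(\omega))$ and $A(\omega)=\Err(\omega)\cap\K$. The measure $\mu$ on the positive orthant indexed by $F$ has density $\prod_{e\in F}x_e^{m_e-1}$. For $F=\emptyset$ it is a unit mass.

\subsection{Pairwise Error Probability}
Order each confusable pair so that $b(\omega)\ge b(\omega')$. Let $S(\omega,\omega')$ be the set of soft links whose inputs differ in the two configurations. Attach to the pair the quantities
\begin{equation}\label{def}
\begin{gathered}
F=A(\omega)\cup A(\omega')\cup S(\omega,\omega'),\qquad d(\omega,\omega')=a(F)+b(\omega),\\
J=\begin{cases}F\setminus A(\omega)&\text{if }b(\omega)>b(\omega'),\\ \emptyset&\text{if }b(\omega)=b(\omega'),\end{cases}\qquad I=F\setminus J .
\end{gathered}
\end{equation}
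For $L>1$, let $\Omega_L(I,J)$ be the set of $x$ such that $x_e\le L$ on $I$, $T/L\le x_e\le LT$ on $J$, and $x_e>T^2$ on $\K\setminus F$.

\begin{proposition}\label{pep}
For every confusable pair and all large $\rho$,
\begin{equation}\label{chern}
R_{\omega\omega'}(x)\le C_0\rho^{-b(\omega)}\exp\Big(-c_0\sum_{e\in I}x_e-\frac{c_0}{T}\sum_{e\in J}x_e\Big).
\end{equation}
Consequently, $\E R_{\omega\omega'}(X)=O(T^{m(J)}\rho^{-d(\omega,\omega')})$, and
\begin{equation}\label{tail}
\lim_{L\to\infty}\limsup_{\rho\to\infty}\ \rho^{d(\omega,\omega')}T^{-m(J)}\,\E\big[R_{\omega\omega'}(X);\,X\notin\Omega_L(I,J)\big]=0 .
\end{equation}
\end{proposition}

\emph{Proof}: Use $\min\{p,p'\}\le p^{1-t}p'^{\,t}$ with $0<t<1$. Bound the factors of correct hard links by one and those of wrong hard links by Lemma \ref{link}. A soft link with signals $s,s'$ integrates to $\exp(-t(1-t)x_e\|s-s'\|^2)$. Hence
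\[
R_{\omega\omega'}\le C_0\rho^{-(1-t)b(\omega)-tb(\omega')}\exp\Big(-c_0\Big[(1-t)\sum_{A(\omega)}x_e+t\sum_{A(\omega')}x_e+t(1-t)\sum_{S(\omega,\omega')}x_e\Big]\Big).
\]
If $b(\omega)=b(\omega')$, take $t=1/2$. Otherwise take $t=1/T$, for which $\rho^{t}$ is constant. This gives (\ref{chern}).

Now integrate (\ref{chern}) against the density bound of Lemma \ref{link}, substituting $x_e=T\alpha_e$ on $J$. The result is $C_0T^{m(J)}\rho^{-d(\omega,\omega')}$ times a product of convergent gamma integrals. Outside $\Omega_L(I,J)$, one of two things happens. Either one of these integrals is restricted to a tail that vanishes as $L\to\infty$, or $X_e\le T^2$ for some $e\in\K\setminus F$. The latter event is independent of the right side of (\ref{chern}) and has probability $O(T^{2m_e}\rho^{-a_e})=o(1)$. This proves (\ref{tail}). \hfill$\Box$

\subsection{Exact Asymptotics}
Define, over confusable pairs,
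\begin{equation}\label{exps}
G_d=\min d(\omega,\omega'),\qquad \kappa=\max\{m(J):d(\omega,\omega')=G_d\}.
\end{equation}
A pair is \emph{dominant} if $d(\omega,\omega')=G_d$ and $m(J)=\kappa$. The constant has one form for $\kappa=0$ and another for $\kappa>0$, and we introduce the notation for each.

For $F\subseteq\K$, let $\mathcal N_F$ be the network in which the links of $\K\setminus F$ are noiseless. Its configurations are those with $A(\omega)\subseteq F$. Their densities $p^F_\omega$ are given by (\ref{pw}) without the factors of $\K\setminus F$. Two of them are in the same \emph{class} if they have the same $y$ and the same inputs on the soft links outside $F$. The conditional MAP error $R_F(x_F)$ is (\ref{risk}) with classes in place of $y$. Put $b_F=G_d-a(F)$. Two configurations in one class with different $\theta$ form a confusable pair whose set in (\ref{def}) lies in $F$, so
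\begin{equation}\label{star}
\max\{b(\omega),b(\omega')\}\ge b_F .
\end{equation}
Let $\ell_\omega=\lim_{\rho\to\infty}\rho^{b_F}p^F_\omega$ at fixed $(x_F,z)$. This is $+\infty$ if $b(\omega)<b_F$ and $0$ if $b(\omega)>b_F$. If $b(\omega)=b_F$, it is $p^F_\omega$ with each $P_e$ replaced by $q_e$. Put
\begin{equation}
\Phi_F(x_F)=\sum_{\text{classes }\mathcal C}\int\min_\vartheta\sum_{\omega\in\mathcal C,\ \theta(\omega)\ne\vartheta}\ell_\omega\,dz .
\end{equation}

Next, for a dominant pair and $e\in J$, put
\[
c_e(\omega,\omega')=\begin{cases}c_e(u_e(\omega'),v_e(\omega'))&\text{if $e$ is hard},\\ \|s_e(u_e(\omega))-s_e(u_e(\omega'))\|^2&\text{if $e$ is soft}.\end{cases}
\]
Let $U(\omega,J)$ be the union of the simplices
\begin{equation}\label{simplex}
\Big\{\alpha\in(0,\infty)^J:\ \sum_{e\in J}c_e(\omega,\omega')\alpha_e<b(\omega)-b(\omega')\Big\}
\end{equation}
over all $\omega'$ for which $(\omega,\omega')$ is dominant and has this set $J$.

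\begin{proposition}[Main result]\label{main}
For every network of Section \ref{S2},
\begin{equation}
P_{\rm err}\sim C\,(\ln\rho)^{\kappa}\rho^{-G_d},\qquad 0<C<\infty ,
\end{equation}
with $G_d$ and $\kappa$ as in (\ref{exps}). If $\kappa=0$, then
\begin{equation}\label{C0}
C=\sum_F\Lambda(F)\int\Phi_F\,d\mu ,
\end{equation}
where the sum is over the distinct sets $F$ of dominant pairs. If $\kappa>0$, then
\begin{equation}\label{C1}
C=\sum_{(\omega,J)}P_W(w)\Big(\prod_{e\in\Err(\omega)}\varepsilon_e(u_e,v_e)\Big)\Lambda(J)\,\mu\big(U(\omega,J)\big),
\end{equation}
where the sum is over the distinct $(\omega,J)$ of dominant pairs, and $w,u_e,v_e$ refer to $\omega$.
\end{proposition}

\emph{Proof}: \emph{Step 1: reduction to a pointwise limit.} By (\ref{union}) and Proposition \ref{pep}, $P_{\rm err}=O(T^\kappa\rho^{-G_d})$, and pairs that are not dominant contribute $o(T^\kappa\rho^{-G_d})$. For large $\rho$, the sets $\Omega_L(I,J)$ with distinct $(I,J)$ are disjoint. Thus (\ref{tail}) gives
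\[
P_{\rm err}=\sum_{(I,J)}\E\big[R(X);X\in\Omega_L(I,J)\big]+r_L,\qquad \lim_{L\to\infty}\limsup_{\rho\to\infty}\rho^{G_d}T^{-\kappa}r_L=0,
\]
where $r_L\ge0$ and $(I,J)$ runs over the distinct sets of dominant pairs.

Fix such an $(I,J)$ and put $F=I\cup J$. On $\Omega_L(I,J)$, except with probability $C_0e^{-c_0T^2}$, no hard link of $\K\setminus F$ is wrong and minimum--distance decisions recover the inputs of all soft links outside $F$. In the other direction, the destination of $\mathcal N_F$ can simulate those soft samples from their inputs. Hence $|R(x)-R_F(x_F)|\le C_0e^{-c_0T^2}$ on this set. Since $\Pr\{X_e>T^2\}\to1$, Lemma \ref{link} and the substitution $x_J=T\alpha$ give
\[
\rho^{G_d}T^{-\kappa}\,\E[R(X);X\in\Omega_L(I,J)]=(1+o(1))\Lambda(F)\int_{[0,L]^I\times[1/L,L]^J}\rho^{b_F}R_F(x_I,T\alpha)\,d\mu+o(1).
\]
The bounds (\ref{union}) and (\ref{chern}) hold in $\mathcal N_F$ with the same proofs. By (\ref{star}), the integrand is therefore bounded. It remains to find its limit for almost every $(x_I,\alpha)$. We can then let $\rho\to\infty$ by bounded convergence and $L\to\infty$ by monotone convergence. The resulting constant is finite because $P_{\rm err}=O(T^\kappa\rho^{-G_d})$.

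\emph{Step 2: the case $\kappa=0$.} Here $J=\emptyset$. By (\ref{star}), all configurations of a class with $b(\omega)<b_F$ have the same $\theta$. Choosing this value as $\vartheta$, or any value if there are none, bounds the $z$--integrand of $\rho^{b_F}R_F$ by a fixed finite sum of Gaussian densities. Dominated convergence gives $\rho^{b_F}R_F\to\Phi_F$, which proves (\ref{C0}). The two members of a dominant pair lie in one class, have different $\theta$, and have $\ell>0$. So $C>0$.

\emph{Step 3: the case $\kappa>0$.} Fix $x_I$ with positive entries, and fix $\alpha$ off the finitely many hyperplanes that bound the simplices (\ref{simplex}). Call a pair \emph{active} if it is dominant with these sets $(I,J)$.

First, a pair of $\mathcal N_F$ that lies in one class, has different $\theta$, and is not active satisfies
\begin{equation}\label{inactive}
\int\min\{p^F_\omega,p^F_{\omega'}\}\,dz=o(\rho^{-b_F}).
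\end{equation}
To see this, let $(I',J')$ be its sets. If $b(\omega)>b_F$, use (\ref{chern}). Otherwise $b(\omega)=b_F$, and the minimality of $G_d$ forces $I'\cup J'=F$ and $d(\omega,\omega')=G_d$. If $I'$ meets $J$, then (\ref{chern}) contains a factor $e^{-c_0T\alpha_e}\to0$. If it does not, then $J'\supseteq J$. The maximality of $\kappa=m(J)$ then gives $J'=J$, so the pair is active.

Now let $(\omega,\omega')$ be active. Then $A(\omega)=I$ and $b(\omega)=b_F$. Each link of $J$ is either hard, correct in $\omega$, and wrong in $\omega'$, or soft with different inputs. Let $Z_\omega$ be the set of $z$ with $\|z_e-\sqrt{T\alpha_e}\,s_e(u_e(\omega))\|\le T^{1/4}$ for every soft $e\in J$. By Lemma \ref{link},
\begin{equation}\label{mass}
\rho^{b_F}\int p^F_\omega\,dz\to M_\omega:=P_W(w)\prod_{e\in\Err(\omega)}q_e(v_e|u_e,x_e),\qquad \rho^{b_F}\int_{Z_\omega^c}p^F_\omega\,dz\to0 .
\end{equation}
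On $Z_\omega$, a soft link of $J$ satisfies $\|z_e-\sqrt{T\alpha_e}\,s_e(u_e(\omega'))\|^2=Tc_e(\omega,\omega')\alpha_e+O(T^{3/4})$. Together with Lemma \ref{link}, this gives, uniformly on $Z_\omega$,
\begin{equation}\label{ratio}
p^F_\omega=\rho^{-b_F+o(1)},\qquad p^F_{\omega'}/p^F_\omega=\rho^{\,b(\omega)-b(\omega')-\sum_{e\in J}c_e(\omega,\omega')\alpha_e+o(1)} .
\end{equation}
The limiting exponent of this ratio is not zero, by the choice of $\alpha$. Let $\mathcal B$ be the set of first members $\omega$ of active pairs for which $\alpha\in U(\omega,J)$. We claim that
\begin{equation}\label{claim}
\rho^{b_F}R_F(x_I,T\alpha)\to\sum_{\omega\in\mathcal B}M_\omega .
\end{equation}

For the upper bound, use the receiver that outputs $\theta$ of the most likely configuration in the observed class. True configurations in $\mathcal B$ contribute at most the right side of (\ref{claim}). Any other error requires a true configuration $\omega_1\notin\mathcal B$ and some $\omega_2$ in its class with different $\theta$ and $p^F_{\omega_2}\ge p^F_{\omega_1}$. The probability of this event is at most $\int\min\{p^F_{\omega_1},p^F_{\omega_2}\}dz$. By (\ref{inactive}), we may assume that the two form an active pair $(\omega,\omega')$ in some order. By (\ref{mass}), we may restrict $z$ to $Z_\omega$. If the ratio in (\ref{ratio}) tends to zero, the minimum is $o(p^F_\omega)$ there. If it tends to infinity, then $\omega\in\mathcal B$, so $\omega_1=\omega'$, and the inequality $p^F_{\omega_2}\ge p^F_{\omega_1}$ fails throughout $Z_\omega$. In both cases the contribution is $o(\rho^{-b_F})$.

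For the lower bound, fix a class and $z$. Let $\mathcal B(z)$ consist of the $\omega\in\mathcal B$ in this class with $z\in Z_\omega$. If a decision $\vartheta$ differs from $\theta(\omega)$ for all $\omega\in\mathcal B(z)$, its loss in (\ref{risk}) is at least $\sum_{\mathcal B(z)}p^F_\omega$. Suppose instead that $\vartheta=\theta(\omega)$ for some $\omega\in\mathcal B(z)$. By (\ref{ratio}), $\omega$ has a partner $\omega'$ with $\theta(\omega')\ne\vartheta$ and $p^F_{\omega'}\ge\rho^{-b_F+c_0}$. For large $\rho$, this alone exceeds $\sum_{\mathcal B(z)}p^F_\omega\le\rho^{-b_F+o(1)}$. So every decision loses at least that sum. Integrating over $z$, summing over classes, and using (\ref{mass}) proves (\ref{claim}).

Finally, Lemma \ref{link} gives $\Lambda(I)\int M_\omega\,d\mu(x_I)=P_W(w)\prod_{e\in\Err(\omega)}\varepsilon_e(u_e,v_e)$. The integral over $\alpha$ gives $\mu(U(\omega,J))>0$. Since $\omega$ determines $I$, summing over $(I,J)$ yields (\ref{C1}). \hfill$\Box$

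\smallskip
The two exponents also survive correlation. Suppose that all links are of type P or N, and that $(h_e)$ is a complex Gaussian vector with any mean and non--singular covariance. Its density lies between constant multiples of two densities of independent Rayleigh gains. The error probability of any receiver is the integral of a non--negative function against this density. Hence $P_{\rm err}=\Theta((\ln\rho)^\kappa\rho^{-G_d})$, with (\ref{exps}) evaluated at $m_e=1$.

\section{Analysis of Diversity Order and Coding Gain}\label{S5}
From now on, the messages are independent and $\theta=W_t$.

\subsection{The Best Network Code}
Fix the links, their fading laws, their CSI types, and which of them are soft. A \emph{chain} is a sequence of links with increasing indices, in which the first link leaves $S_t$ and each later link leaves the node that the previous one enters. A \emph{split cut} is a pair $(B,B')$ of disjoint sets of links such that $B\cup B'$ meets every chain ending at $D$, $B$ contains no soft link, and $b(B)\ge b(B')$. Put
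\begin{equation}
G^*=\min_{(B,B')}\{a(B\cup B')+b(B)\}.
\end{equation}
Let $\kappa^*$ be the maximum of $m(B'\cap\K)$ over the minimizers with $b(B)>b(B')$, or zero if there are none.

\begin{proposition}\label{cut}
Every network code has $G_d\le G^*$, and $G_d=G^*$ implies $\kappa\ge\kappa^*$. The code in which every node sends its own message together with all its earlier decisions attains $(G^*,\kappa^*)$ for all sources at once.
\end{proposition}

\emph{Proof}: Take a split cut and two message vectors that differ only in $W_t$. Build $\omega$ and $\omega'$ from them link by link. On $B$, set both decisions equal to $u_e(\omega')$. On the hard links of $B'$, set both equal to $u_e(\omega)$. Make no other errors.

Call $e$ \emph{exposed} if some chain ends with $e$ and has no earlier link in $B\cup B'$. If $e$ is not exposed, its transmitter is not $S_t$, and every earlier link into that transmitter is unexposed or in the cut. By induction, unexposed links have the same input in both configurations, and hard links that are unexposed or in the cut have the same decision. Every link into $D$ is unexposed or in the cut. So the pair is confusable, with $\Err(\omega)\subseteq B$ and $\Err(\omega')\cup S(\omega,\omega')\subseteq B'$. This gives $G_d\le a(B\cup B')+b(B)$.

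Suppose that $G_d=G^*$ and that the split cut is a minimizer with $b(B)>b(B')$. Equality then forces $F=(B\cup B')\cap\K$ and $b(\omega)=b(B)>b(\omega')$. Hence $J\supseteq B'\cap\K$, and $\kappa\ge\kappa^*$.

For the code that forwards everything, take a confusable pair. Put $B=\Err(\omega)$ and $B'=(\Err(\omega')\cup S(\omega,\omega'))\setminus B$. A chain to $D$ that avoided $B\cup B'$ would deliver $W_t$ intact in both configurations, which is impossible. Also, $b(B')\le b(\omega')\le b(B)$. So $(B,B')$ is a split cut of value $d(\omega,\omega')$, and $G_d\ge G^*$. If $b(\omega)>b(\omega')$, then $b(B)>b(B')$ and $J=B'\cap\K$. Hence $\kappa\le\kappa^*$. \hfill$\Box$

\smallskip
In Rayleigh fading with perfect CSI, $G^*$ is the ordinary min--cut. Thus hard--decision relays reach the diversity obtained with analog relays in \cite{SBK}, \cite{GBK}. The optimal code above uses large alphabets. Corollary \ref{mds} shows that two--hop networks need only send one message--sized symbol per link, provided an MDS code exists over the message alphabet.

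\subsection{Impact of CSI in Two--Hop Networks}
Consider the topology of \cite{DIG} with $N_R$ relays and Rayleigh fading. The messages are uniform over a finite field, and the signal sets are arbitrary. Source $S_s$ sends $W_s$ to all relays and to $D$. Relay $R_j$ sends to $D$ the combination $\sum_sg_{sj}v_{sj}$ of its decisions. Links into $D$ are of type P, hard or soft. The source--to--relay links have a common quality $\beta\in[0,1]$: type N for $\beta=0$, type E with exponent $\beta$ for $0<\beta<1$, and type P or E for $\beta=1$.

For a word ${\bf c}$ of the resulting systematic linear code, let $d_S$ and $d_R$ count its non--zero source and relay symbols. Then ${\rm SV}[t]=\min_{c_t\ne0}(d_S+d_R)$. Put
\[
f(k)=\beta k+(1-\beta)\lceil k/2\rceil .
\]
The increment $f(k+1)-f(k)$ equals $1$ for even $k$ and $\beta$ for odd $k$.

\begin{proposition}\label{twohop}
The diversity order of $S_t$ is
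\begin{equation}\label{div}
G_d=\min_{{\bf c}:\,c_t\ne0}\{d_S+f(d_R)\}.
\end{equation}
If $\beta=1$, or if no minimizer has odd $d_R$, then $\kappa=0$. Otherwise, $\kappa$ is the maximum of $d_S+{\bf 1}_{\{\beta>0\}}(d_R-1)/2$ over the minimizers with odd $d_R$.
\end{proposition}

\emph{Proof}: Take a confusable pair, and let ${\bf c}$ encode the difference of its messages. The $d_S$ direct links in the support of ${\bf c}$ belong to $F$. Suppose that $r$ relays in the support have their link to $D$ in $F$. Each of the other $k=d_R-r$ relays in the support sends the same symbol in both configurations. It therefore has an incoming link, with non--zero coefficient, that is wrong in at least one of them. If $n$ and $n'$ count the source--to--relay errors in $\omega$ and $\omega'$, then $n+n'\ge k$. Hence
\begin{equation}\label{lb}
d(\omega,\omega')\ge d_S+r+\beta k+(1-\beta)\max\{n,n'\}\ge d_S+r+f(k)\ge d_S+f(d_R).
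\end{equation}

Conversely, given ${\bf c}$, choose one incoming link with non--zero coefficient at each relay in its support. Make $\lceil d_R/2\rceil$ of these links wrong in $\omega$ and the rest wrong in $\omega'$, choosing the wrong symbols so that the relay outputs agree. On the hard direct links in the support, let $\omega'$ decide the symbol sent in $\omega$. This pair attains (\ref{lb}), which proves (\ref{div}). If $d_R$ is odd and $\beta<1$, it has $|J|=d_S+{\bf 1}_{\{\beta>0\}}(d_R-1)/2$.

It remains to bound $\kappa$ from above. Let $d(\omega,\omega')=G_d$ and $b(\omega)>b(\omega')$, so that $\beta<1$ and $n>n'$. Equality in (\ref{lb}) gives $n=\lceil k/2\rceil$. Since $n+n'\ge k$, the number $k$ is odd and $n'=n-1$. Equality also gives $f(k+r)=f(k)+r$, which for odd $k$ forces $r=0$. Thus $d_R$ is odd, each relay in the support has exactly one wrong incoming link, and $F$ contains no link beyond those counted. So $J$ consists of at most the $d_S$ direct links and, if $\beta>0$, the $n'$ source--to--relay links that are wrong in $\omega'$. \hfill$\Box$

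\smallskip
The case $\beta=0$ has exactly the CSI assumed in \cite[Prop.~5]{DIG}. The optimal receiver has diversity $\min(d_S+\lceil d_R/2\rceil)$, against $\min\lceil(d_S+d_R)/2\rceil$ for the decoder studied there. Only the relay part of a codeword is halved, and no receiver can do better.

\begin{corollary}\label{mds}
For this topology, $G^*=1+f(N_R)$, and every systematic MDS code attains both $G^*$ and $\kappa^*$.
\end{corollary}

\emph{Proof}: Split the links leaving $S_t$ by putting $\lceil N_R/2\rceil$ source--to--relay links in $B$ and all the others in $B'$. This gives $G^*\le1+f(N_R)$. For an MDS code, $d_S+d_R\ge N_R+1$, so
\[
d_S+f(d_R)\ge d_S+f(N_R)-(N_R-d_R)\ge1+f(N_R).
\]
If $\beta<1$ and $d_R<N_R$ is odd, the first inequality is strict. Hence only words with $d_S=1$ and $d_R=N_R$ can contribute to $\kappa$. When they do, their contribution equals $m(B'\cap\K)$ for the cut above, so $\kappa\le\kappa^*$. Proposition \ref{cut} gives the reverse inequality. \hfill$\Box$

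\smallskip
For the remaining results, the code is binary and the modulation is BPSK. The links into $D$ are all hard ($\eta=1$) or all soft ($\eta=4$). For a relay position $j$, put $\zeta_j=\sum_sg_{sj}\sigma_{sj}^{-2}$, with ordinary addition. For a source position, put $\zeta_j=0$.

\begin{corollary}\label{logconst}
Suppose that $\kappa>0$. Put $\xi_j=1$ if $\beta=0$ and $\xi_j=\sum_sg_{sj}\nu_{sj}$ if $\beta>0$. Then
\begin{equation}\label{Clog}
C=\frac{(1-\beta)^\kappa}{\kappa!}\sum_{\bf c}\ \prod_{s:\,c_s=1}\frac{1}{\eta\sigma_{sD}^2}\ \sum_{\substack{V\subseteq V_{\bf c}\\|V|=(d_R+1)/2}}\ \prod_{j\in V}\frac{\zeta_j}{4}\prod_{j\in V_{\bf c}\setminus V}\xi_j .
\end{equation}
Here $s$ runs over sources, $V_{\bf c}$ is the set of relays in the support of ${\bf c}$, and ${\bf c}$ runs over the minimizers with odd $d_R$ that attain $\kappa$.
\end{corollary}

\emph{Proof}: By the last paragraph of the proof of Proposition \ref{twohop}, a dominant $\omega$ has one wrong incoming link at each relay of such a set $V$, and no other error. The set $J$ consists of the direct links in the support and, if $\beta>0$, one incoming link at each relay of $V_{\bf c}\setminus V$. In particular, $J$ determines ${\bf c}$. All admissible $\omega'$ give the same simplex (\ref{simplex}). Its right side is $1-\beta$, and its coefficients are $\eta$ on direct links and $1$ on the others. Its volume is $(1-\beta)^\kappa/(\kappa!\,\eta^{d_S})$. Substitution in (\ref{C1}) gives (\ref{Clog}). \hfill$\Box$

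\subsection{Coding Gain with Perfect CSI}
Let all links be of type P, and let $p(x)=Q(\sqrt{2x})$, where $Q$ is the Gaussian tail function. Put
\[
H(s)=\int_0^\infty2\sqrt{p(x)(1-p(x))}\,\cos\Big(s\ln\frac{1-p(x)}{p(x)}\Big)dx .
\]
Let $H_D=H$ if the links into $D$ are hard, and $H_D(s)=1/(1+4s^2)$ if they are soft.

\begin{proposition}\label{gain}
With $d={\rm SV}[t]$, the bit error probability of $S_t$ satisfies $P_{\rm err}\sim(G_c\rho)^{-d}$, where
\begin{equation}\label{Gc}
G_c^{-d}=\sum_{\substack{{\bf c}:\,c_t=1\\ {\rm wt}({\bf c})=d}}\frac1\pi\int_{-\infty}^{\infty}\prod_{j:\,c_j=1}\big[\sigma_{jD}^{-2}H_D(s)+\zeta_jH(s)\big]\frac{ds}{1+4s^2}.
\end{equation}
The word--wise maximum--likelihood decoder of \cite{DIG} has the same asymptotics as the hard--decision MAP receiver.
\end{proposition}

\emph{Proof}: Here $b\equiv0$, so $\kappa=0$ and $\Phi_F$ is the MAP error of $\mathcal N_F$. By (\ref{lb}) and the construction after it, the sets $F$ in (\ref{C0}) arise as follows. Choose a word ${\bf c}$ as in (\ref{Gc}). For each position $j$ in its support, choose either the link from $j$ to $D$ or an incoming link of relay $j$ with non--zero coefficient.

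No codeword ${\bf c}'\notin\{{\bf 0},{\bf c}\}$ is supported within ${\bf c}$. Otherwise, one of ${\bf c}'$ and ${\bf c}+{\bf c}'$ would have $t$--th bit one and weight below $d$. The noiseless positions of $\mathcal N_F$ therefore leave exactly two equally likely words, which differ by ${\bf c}$. They are observed through $d$ independent channels. A hard link gives a binary symmetric channel with cross--over probability $p(x_e)$, and a soft link gives a Gaussian channel. So $\Phi_F=\frac12\int\min\{p_0,p_1\}$, where $p_0$ and $p_1$ are the two product likelihoods. Now use
\[
\min\{p_0,p_1\}=\sqrt{p_0p_1}\,e^{-|\ln(p_0/p_1)|/2}=\frac2\pi\int_{-\infty}^\infty\frac{\sqrt{p_0p_1}\,(p_0/p_1)^{is}}{1+4s^2}\,ds .
\]
The numerator factors over the links. Summed over its outputs, a hard link gives the integrand of $H(s)$, while a soft link gives $e^{-x_e(1+4s^2)}$. All these integrals converge absolutely. Integrating over $x_F$ and summing over $F$ gives (\ref{Gc}).

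Apply the same calculation to a message set with two elements whose codewords differ by ${\bf c}$. It shows that the pairwise error probability is asymptotic to the term of ${\bf c}$ in (\ref{Gc}) times $\rho^{-{\rm wt}({\bf c})}$. The union bound on the word--wise decoder is thus asymptotic to the MAP error, which is also a lower bound. \hfill$\Box$

\smallskip
With hard decisions, (\ref{Gc}) becomes
\[
G_c^{-d}=K_d\sum_{\bf c}\prod_{j:\,c_j=1}(\sigma_{jD}^{-2}+\zeta_j),\qquad K_d=\frac1\pi\int_{-\infty}^\infty\frac{H(s)^d}{1+4s^2}\,ds .
\]
The expression in \cite[Props.~3 and 4]{DIG} has the same sum over codewords. After its gamma functions are simplified, it has in place of $K_d$ the factor
\[
4^{-d}\Big[1+\sum_{j=1}^{d-1}\binom{2d}{2j}\Big]=\frac12-4^{-d}.
\]
(For $d=2$, \cite{DIG} uses the exact value $3/8$ instead.) This factor is bounded, whereas the true one is not.

\begin{corollary}\label{growth}
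Let $v=-H''(0)/H(0)$. Then $H(0)>1$, and $K_d\sim H(0)^d\sqrt{2/(\pi vd)}$ as $d\to\infty$.
\end{corollary}

\emph{Proof}: The Bhattacharyya coefficient of the Gaussian channel is $e^{-x}$. The Cauchy--Schwarz inequality on the two decision half--lines gives $2\sqrt{p(x)(1-p(x))}>e^{-x}$ for $x>0$. Hence $H(0)>1$. The function $H(s)/H(0)$ is the characteristic function of a symmetric, absolutely continuous law with finite variance $v$. It is $1-vs^2/2+o(s^2)$ near zero, and its modulus is bounded away from one outside every neighborhood of zero. Laplace's method gives the claim. \hfill$\Box$

\section{Numerical Examples}\label{S6}
We evaluate the formulas for two binary codes from \cite{DIG}, with all $\sigma_e^2=\nu_e=1$. No simulation is involved.

\paragraph{Three sources and three relays}
The relays send their estimates of $W_1$, $W_2$, and $W_1\oplus W_2\oplus W_3$, so ${\rm SV}=[3,3,2]$. Without source--to--relay CSI, the minimum--distance decoder has diversity orders $[2,2,1]$. Proposition \ref{twohop} gives $[2,2,2]$ for the optimal receiver. The third source keeps its full diversity, and (\ref{Clog}) gives $P_{\rm err}\sim\frac{3}{4\eta}\rho^{-2}\ln\rho$ for it.

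\paragraph{Two sources and five relays}
The relays send their estimates of $W_1$, $W_1$, $W_1\oplus W_2$, $W_1\oplus W_2$, and $W_2$. The non--zero codewords have $(d_S,d_R)=(1,4)$, $(1,3)$, and $(2,3)$, so ${\rm SV}=[5,4]$. The minimum--distance decoder has diversity orders $[3,2]$, while the optimal receiver has $[3+2\beta,\,3+\beta]$. The first source has no logarithmic factor. For the second,
\[
P_{\rm err}\sim\frac{\ln\rho}{2\eta\,\rho^{3}}\quad(\beta=0),\qquad P_{\rm err}\sim\frac{3(1-\beta)^2(\ln\rho)^2}{8\eta\,\rho^{3+\beta}}\quad(0<\beta<1).
\]

\paragraph{Size of the correction to the coding gain}
Numerical quadrature gives $H(0)\approx1.68$. By Corollary \ref{growth}, the formula of \cite{DIG} overstates the coding gain by an amount that tends to $10\log_{10}H(0)\approx2.3$ dB as the diversity order grows.

\section{Conclusion}\label{S7}
We have determined the leading term of the minimum error probability of DemF networks with arbitrary topology, network code, and signal sets, under perfect, noisy, or absent CSI. We have also found the best diversity order and the best logarithmic exponent over all such codes. The results concern non--adaptive relays and signal sets that stay fixed as the SNR grows. The constant $C$ is obtained for independent fading, while for correlated Gaussian fading with perfect or absent CSI only the two exponents are obtained. No rate of convergence is claimed, and convergence may be slow when $\kappa>0$.

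\appendices
\section{Proof of Lemma \ref{link}}
We omit the index $e$, fix $v\ne u$, and write $\Psi(\gamma)$, $\delta$, $\varepsilon$. The decision is $v$ when $s(u)+n/\sqrt\gamma$ falls in the Voronoi cell of $s(v)$. This cell is convex and has non--empty interior. A separating half--space gives an upper bound on $\Psi$. A small ball inside the cell, close to its point nearest to $s(u)$, gives a lower bound. Thus, for each $\epsilon>0$ there is $c_\epsilon>0$ such that
\begin{equation}\label{psi}
0<\Psi(\gamma)\le e^{-\delta\gamma}\quad(\gamma>0),\qquad \Psi(\gamma)\ge c_\epsilon e^{-(\delta+\epsilon)\gamma}\quad(\gamma\ge1).
\end{equation}

\emph{Types P and N.} The density of $\gamma_e$ is $\rho^{-1}f_e(\gamma/\rho)$. For type P, all claims follow from the assumptions on $f_e$, from (\ref{psi}), and from the definition of $\varepsilon$. For type N, dominated convergence gives $\rho^{m}P(v|u)=\int\Psi(\gamma)\rho^{m-1}f_e(\gamma/\rho)\,d\gamma\to\varepsilon$.

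\emph{Type E.} The variable $X$ is exponential with mean $\rho^\beta/\nu-1$, which proves i). Put $\tau=\nu\sigma^2\rho^{1-\beta}$. Given $X=x$, the SNR $\gamma_e$ has the law of $\tau|\sqrt x+N|^2$. With $I_0$ the modified Bessel function, we get
\begin{equation}\label{rice}
P(v|u,x)=\frac{e^{-x}}{\tau}\int_0^\infty\Psi(\gamma)e^{-\gamma/\tau}I_0\big(2\sqrt{x\gamma/\tau}\big)d\gamma\le\E[e^{-\delta\gamma_e}|X=x]=\frac{e^{-x\delta\tau/(1+\delta\tau)}}{1+\delta\tau}.
\end{equation}
This gives the upper bound in ii).

Let $\beta<1$ and $x\le LT$. Since $1\le I_0(y)\le e^y$, the integral in (\ref{rice}) lies between $\int\Psi(\gamma)e^{-\gamma/\tau}d\gamma$ and $\int\Psi(\gamma)e^{2\sqrt{LT\gamma/\tau}}d\gamma$. As $T/\tau\to0$, both tend to $\int\Psi(\gamma)\,d\gamma=\sigma^2\varepsilon$. This proves ii), and iii) is immediate from $q=\varepsilon e^{-x}/\nu$.

Let $\beta=1$. Then $\tau$ is constant and $P(v|u,x)=q(v|u,x)$. By (\ref{psi}),
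\[
q(v|u,x)\ge c_\epsilon\big(\E[e^{-(\delta+\epsilon)\gamma_e}|X=x]-\Pr\{\gamma_e<1|X=x\}\big).
\]
For $x>1/\tau$, the probability is at most $\exp(-(\sqrt x-\tau^{-1/2})^2)$. As $x\to\infty$, this is negligible against the expectation, which is given by the last formula in (\ref{rice}) with $\delta+\epsilon$ in place of $\delta$. Letting $\epsilon\to0$ gives the exponent $\tau\delta/(1+\tau\delta)$. Finally, $\int_0^\infty e^{-x-y}I_0(2\sqrt{xy})\,dx=1$ for every $y\ge0$. So (\ref{rice}) gives $\nu\int q\,dx=(\nu/\tau)\int\Psi(\gamma)\,d\gamma=\varepsilon$. \hfill$\Box$

\end{document}
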